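\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{(\roman{enumi})}
\renewcommand{\phi}{\varphi}
\newcommand{\A}{\mathcal{A}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\Q}{\mathbf{Q}}
\DeclareMathOperator{\lcm}{lcm}

\title{Short proofs for the degrees of divisors of $T^n-1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Pollack and Thompson proved that over a number field, $T^n-1$ has divisors of all degrees up to $n$ for only $O(x/\log x)$ integers $n\le x$. They also bounded the number of $n\le x$ for which a single prescribed degree $m$ occurs, over $\Q$ and, under the Generalized Riemann Hypothesis, over $\F_p$. We give short proofs of all three theorems. The first follows from a gambler's ruin estimate. The other two follow from one counting argument, which treats all $m$ at once and needs no results on divisors in intervals. Over $\F_p$, it also raises the exponent of $\log m$ in the saving from $2/35$ to $0.086$.
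\end{abstract}
\maketitle

\section{Introduction}

For a field $F$ and a natural number $n$, let $\D_F(n)$ be the set of degrees of the divisors of $T^n-1$ in $F[T]$. Following Pollack and Thompson \cite{PT}, we say that $n$ is \emph{$F$-practical} if $\D_F(n)=\{0,1,\dots,n\}$. For instance, $\D_{\Q}(5)=\{0,1,4,5\}$, but $5$ is $\Q(\sqrt5)$-practical, since the quartic factor of $T^5-1$ then breaks into two quadratics.

Thompson \cite{Thompson} showed that the number of $\Q$-practical $n\le x$ has order $x/\log x$, and Pomerance, Thompson and Weingartner \cite{PTW} later found an asymptotic formula. A $\Q$-practical number is practical over every field, so Thompson's lower bound holds for every $F$. The first theorem of \cite{PT} is the matching upper bound for number fields.

\begin{thm}\label{thm:all}
If $F$ is a number field and $x\ge2$, then
\[ \#\{n\le x: n \text{ is $F$-practical}\}\ll_F \frac{x}{\log x}. \]
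\end{thm}

The proof in \cite{PT} uses discriminants and a chain of lemmas to show that an $F$-practical number has a bounded multiple that is practical in Srinivasan's sense. It then quotes an estimate of Saias \cite{Saias}. We replace the reduction by a few lines, and we prove the required upper bound of Saias from scratch in under a page.

The other two theorems of \cite{PT} concern a single degree. We prove them in the following stronger forms, in which
\[ \delta:=1-\frac{1+\log\log2}{\log2}=0.08607\ldots. \]

\begin{thm}\label{thm:one}
If $F$ is a number field and $3\le m\le x$, then
\[ \#\{n\le x: m\in\D_F(n)\}\ll_F \frac{x\log\log m}{(\log m)^{\delta}}. \]
\end{thm}

\begin{thm}[assuming GRH]\label{thm:p}
If $p$ is a prime and $3\le m\le x$, then
\[ \#\{n\le x: m\in\D_{\F_p}(n)\}\ll_p \frac{x(\log\log m)^3}{(\log m)^{\delta}}. \]
\end{thm}

Here GRH is the Riemann Hypothesis for Dedekind zeta functions, the hypothesis made in \cite{PT}.\footnote{Proofs of this hypothesis have very recently been announced; see, for example, \cite{ERH}. We have not checked them and do not rely on them.} Theorem 1.2 of \cite{PT} is the bound $x/(\log m)^{\delta'}$ for $F=\Q$ and each fixed $\delta'<\delta$. Theorem 1.3 of \cite{PT} has the exponent $1/13=0.0769\ldots$ for $m\le x^{1-1/\log\log x}$ and $2/35=0.0571\ldots$ for larger $m$. Both are contained in the statements above.

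In \cite{PT}, each of these two theorems needs two separate arguments. Small $m$ are handled, in three subcases, by Ford's theorem on divisors in intervals \cite{Ford}. (The recent upper bound of Hughes \cite{Hughes} for sums of distinct divisors goes the same way.) For large $m$, a congruence restricts the largest prime factor of $n$, and one needs estimates for smooth numbers and for the maximal order of the divisor function. Over $\F_p$, further results are imported on small values of Carmichael's function and on integers composed of primes from a thin set. We use none of these tools.

What we keep is the idea of restricting the largest prime factor, which goes back to Erd\H{o}s \cite{Erdos}. We apply it not to $n$ but to a \emph{minimal} divisor $b$ of $n$ with $m\in\D_F(b)$. Passing to minimal elements is also a device of Erd\H{o}s, used in \cite[\S5]{PT} for a different problem. Here it removes $x$ from the argument, so that the cases disappear. Moreover, we solve for the prime exactly, instead of working with a congruence.

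Theorems \ref{thm:all}, \ref{thm:one} and \ref{thm:p} are proved in \S\ref{sec:all}, \S\ref{sec:one} and \S\ref{sec:p}, respectively. Beyond the estimates of Chebyshev and Mertens, the analytic inputs are Brun's sieve in \S\ref{sec:all}, nothing in \S\ref{sec:one}, and the Brun--Titchmarsh inequality and the conditional prime ideal theorem in \S\ref{sec:p}.

\subsection*{Notation}
The letters $q,q',q_i$ denote primes. We write $P(n)$ for the largest prime factor of $n$, with $P(1)=1$, and $\Omega(n)$ for the number of prime factors with multiplicity. We call $n$ \emph{$y$-smooth} if $P(n)\le y$, and $n_y$ denotes the largest $y$-smooth divisor of $n$.

Let $\phi_F(d)$ be the degree over $F$ of the splitting field of $T^d-1$. Clearly $\phi_F(d)\mid\phi_F(n)$ when $d\mid n$. This field is generated by any one root of the cyclotomic polynomial $\Phi_d$. (In characteristic $p$, note that $\Phi_d$ is a power of $\Phi_{d'}$, where $d'$ is the part of $d$ prime to $p$.) Hence $\Phi_d$ is a product of
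\[ \iota(d):=\phi(d)/\phi_F(d) \]
irreducible polynomials, each of degree $\phi_F(d)$. Since $T^n-1=\prod_{d\mid n}\Phi_d$, we obtain the criterion of \cite{PT}: $m\in\D_F(n)$ if and only if
\begin{equation}\label{eq:rep}
m=\sum_{d\mid n}c_d\,\phi(d)\quad\text{for some}\quad c_d\in\Big\{0,\frac1{\iota(d)},\frac2{\iota(d)},\dots,1\Big\}.
\end{equation}
In any such representation,
\begin{equation}\label{eq:used}
c_d\ne0\ \text{ and }\ q\mid d\quad\Longrightarrow\quad \phi_F(q)\le\phi_F(d)\le m.
\end{equation}
If $F$ is a number field of degree $g$ and $\zeta_d$ is a primitive $d$th root of unity, then $\phi(d)\le[F(\zeta_d):\Q]=g\,\phi_F(d)$, so that
\begin{equation}\label{eq:g}
\iota(d)\le g.
\end{equation}

\section{Proof of Theorem \ref{thm:all}}\label{sec:all}

Write $n=q_1\cdots q_k$ with $q_1\le\dots\le q_k$. The products $q_1\cdots q_j$ are the \emph{initial segments} of $n$. We call $n$ \emph{$t$-dense} if $q_j\le t\,q_1\cdots q_{j-1}$ for $1\le j\le k$. Theorem \ref{thm:all} is immediate from the next two lemmas. The first adapts Thompson's necessary condition for $F=\Q$ \cite{Thompson}.

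\begin{lem}\label{lem:dense}
If $F$ is a number field of degree $g$, then every $F$-practical number is $3g$-dense.
\end{lem}

\begin{proof}
Let $n$ be $F$-practical, fix $j$, and put $a=q_1\cdots q_{j-1}$. Since $a+1\le n$, we can represent $m=a+1$ as in \eqref{eq:rep}. The divisors of $a$ contribute at most $\sum_{d\mid a}\phi(d)=a$, so $c_d\ne0$ for some $d\nmid a$. This $d$ shares a prime factor $q$ with $n/a$, and $q\ge q_j$. By \eqref{eq:g} and \eqref{eq:used},
\[ q_j\le q\le g\,\phi_F(q)+1\le g(a+1)+1\le 3ga. \qedhere \]
\end{proof}

The second lemma is due to Saias \cite[Theorem 1]{Saias}. We prove it by stopping a martingale in the classical model of an integer with independent prime exponents. The weights and centered logarithms below have close counterparts in Weingartner's formula for the constant in the corresponding asymptotic \cite[Theorem 1]{Weingartner}, whose derivation relies on Saias's bound.

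\begin{lem}\label{lem:saias}
Fix $t\ge2$. For $x\ge 2$, the number of $t$-dense $n\le x$ is $\ll_t x/\log x$.
\end{lem}

\begin{proof}
Take $x$ large and put $X=x^{1/4}$. Let $\A$ be the set of $t$-dense $a$ with $a/P(a)\le X<a$. Every integer has at most one initial segment in $\A$, and every $t$-dense $n>X$ has one. For $a\in\A$ we have $P(a)\le tX$, and so $aP(a)\le t^2X^3\le x$.

Brun's sieve \cite[Theorem 2.2]{HR} states that for $2\le v\le u$, the number of integers up to $u$ with no prime factor below $v$ is $\ll u\prod_{q<v}(1-1/q)$. Taking $u=x/a$ and $v=P(a)$, we see that the number of $n\le x$ with initial segment $a$ is $\ll x\rho(a)$, where
\[ \rho(a):=\frac1a\prod_{q<P(a)}\Big(1-\frac1q\Big). \]
It therefore suffices to show that $R:=\sum_{a\in\A}\rho(a)\ll_t1/\log x$.

Let $N=\prod_{q\le x}q^{\nu_q}$, where the $\nu_q$ are independent random variables with $\Pr(\nu_q\ge j)=q^{-j}$ for $j=0,1,2,\dots$. Then $\rho(a)$ is the probability that $a$ is an initial segment of $N$. So $R$ is the probability that $N$ has an initial segment in $\A$. Consider
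\[ M_y:=\log N_y-\E\log N_y=\sum_{q\le y}\Big(\nu_q-\frac1{q-1}\Big)\log q\qquad(y=1,2,\dots,\lfloor x\rfloor). \]
This martingale starts at $0$, and its steps are at least $-1$. By Mertens' estimate, $|M_y-\log(N_y/y)|\le C$ for an absolute constant $C$.

Suppose that $N$ has the initial segment $a\in\A$. If $y<P(a)$, then the least prime factor of $a$ exceeding $y$ is at most $tN_y$. Thus $N_y/y>1/t$, and
\[ M_y>-U,\qquad\text{where } U:=\log t+C. \]
If $y=P(a)$, then $N_y\ge a$ and $y^2\le ta$. Thus $N_y/y\ge\sqrt{a/t}$, and
\[ M_y\ge V,\qquad\text{where } V:=\tfrac12\log(X/t)-C>0. \]
So in this event the martingale reaches $V$ before it falls to $-U$.

Now stop the martingale when it first leaves $(-U,V)$, or at $y=\lfloor x\rfloor$ if it never does. The stopping time is bounded, so the stopped value has mean $0$. That value is always at least $-U-1$, and with probability at least $R$ it is at least $V$. Hence $R\le(U+1)/V\ll_t1/\log x$.
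\end{proof}

\section{Proof of Theorem \ref{thm:one}}\label{sec:one}

Until the last proof of this section, $F$ is an arbitrary field and implied constants are absolute. Put $z=1/\log2$, and define $s$ by $2^s=z$. Then
\[ 1<z<2,\qquad 0<s<1,\qquad s+1-z=\delta. \]
We begin with a standard mean value estimate (cf.\ \cite[Chapter 0]{HT}).

\begin{lem}\label{lem:mean}
For $x>0$ and $y\ge2$, we have $\sum_{n\le x}z^{\Omega(n_y)}\ll x(\log y)^{z-1}$.
\end{lem}

\begin{proof}
We have $z^{\Omega(n_y)}=\sum_{d\mid n_y}f(d)$, where $f$ is multiplicative and $f(q^j)=z^j-z^{j-1}\ge0$. So the sum is at most
\[ x\sum_{P(d)\le y}\frac{f(d)}d=x\prod_{q\le y}\Big(1+\frac{z-1}{q-z}\Big)\ll x(\log y)^{z-1}. \qedhere \]
\end{proof}

To measure how far the cyclotomic polynomials split over $F$, fix an arithmetic function $w\ge0$ such that
\begin{equation}\label{eq:w}
1+\log\iota(n)\le W(n):=\sum_{h\mid n}w(h)\qquad\text{for all }n.
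\end{equation}
(For $F=\Q$ one can take $W=1$ throughout.) Note that $1\le W(d)\le W(n)$ when $d\mid n$. Given $m\ge16$, put
\[ y:=m^3,\qquad Z:=\frac{\log m}{6\log\log m}. \]
Call $b$ \emph{minimal} if $m\in\D_F(b)$ but $m\notin\D_F(r)$ for every proper divisor $r$ of $b$. The next lemma is the heart of the argument.

\begin{lem}\label{lem:minimal}
The sum of $1/b$ over the $y$-smooth minimal $b$ with $2^{\Omega(b)}W(b)\le Z$ is $\ll1/\log m$.
\end{lem}

\begin{proof}
Write such a $b$ as $qr$, with $q=P(b)$. Since $b\ge m$ and $\Omega(b)\le\log Z/\log2\le2\log\log m$,
\[ q\ge m^{1/\Omega(b)}\ge e^{3Z}. \]
We fix $r$ and count the possibilities for $q$. If $q\mid r$, then $q=P(r)$. Otherwise, a representation \eqref{eq:rep} of $m$ by the divisors of $b$ reads
\[ m=\sum_{d\mid r}c_d\,\phi(d)+(q-1)\sum_{d\mid r}c_{qd}\,\phi(d). \]
The second sum is nonzero, because $m\notin\D_F(r)$. So \emph{the list of coefficients $(c_d,c_{qd})_{d\mid r}$ determines $q$}.

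This list has at most $K:=2^{\Omega(r)+1}$ entries. As $W(b)\le Z/K$, \eqref{eq:w} shows that each entry is a fraction in $[0,1]$ with denominator at most $J:=e^{Z/K-1}$. There are at most $2J^2\le e^{2Z/K}$ such fractions, and hence at most $e^{2Z}$ lists. The sum in the lemma is therefore at most
\[ \frac{1+e^{2Z}}{e^{3Z}}\sum_{P(r)\le y}\frac1r\ll e^{-Z}\log y\ll\frac1{\log m}. \qedhere \]
\end{proof}

\begin{prop}\label{prop:main}
For $m\ge16$ and $x\ge1$,
\[ \frac1x\,\#\{n\le x:m\in\D_F(n)\}\ll\sum_{\substack{q>y\\ \phi_F(q)\le m}}\frac1q+\frac{\log\log m}{(\log m)^{\delta}}\sum_{P(h)\le y}\frac{w(h)z^{\Omega(h)}}{h}. \]
\end{prop}

\begin{proof}
Each $n$ being counted has a minimal divisor $b$. Represent $m$ by the divisors of $b$ as in \eqref{eq:rep}. Every prime $q\mid b$ divides some $d$ with $c_d\ne0$, since otherwise $m\in\D_F(b/q)$. So $\phi_F(q)\le m$, by \eqref{eq:used}. The first term on the right thus accounts for those $n$ for which $b$ is not $y$-smooth.

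By Lemma \ref{lem:minimal}, there are $O(x/\log m)$ values of $n\le x$ for which $b$ is $y$-smooth and $2^{\Omega(b)}W(b)\le Z$. The second term absorbs these, since $w(1)\ge1$.

For every remaining $n$ we have $b\mid n_y$, and so $2^{\Omega(n_y)}W(n_y)>Z$. Raising this to the power $s$ and using $W^s\le W$ gives $z^{\Omega(n_y)}W(n_y)>Z^s$. The number of these $n$ is therefore at most
\begin{align*}
Z^{-s}\sum_{n\le x}z^{\Omega(n_y)}W(n_y)
&=Z^{-s}\sum_{P(h)\le y}w(h)z^{\Omega(h)}\sum_{k\le x/h}z^{\Omega(k_y)}\\
&\ll xZ^{-s}(\log y)^{z-1}\sum_{P(h)\le y}\frac{w(h)z^{\Omega(h)}}h,
\end{align*}
by Lemma \ref{lem:mean}. Finally, $Z^{-s}(\log y)^{z-1}\ll(\log\log m)^s(\log m)^{-\delta}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:one}]
The assertion is trivial for bounded $m$, so let $m$ be large in terms of $g=[F:\Q]$. By \eqref{eq:g}, we may take $w(1)=1+\log g$ and $w(h)=0$ for $h>1$. The second sum in Proposition \ref{prop:main} is then $1+\log g$. The first is empty, since $\phi_F(q)\le m$ forces $q\le gm+1\le y$.
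\end{proof}

\section{Proof of Theorem \ref{thm:p}}\label{sec:p}

Now let $F=\F_p$, and allow implied constants to depend on $p$. It remains only to choose $w$ and to bound the two sums in Proposition \ref{prop:main}.

\subsection{Preliminary estimates}
We have $\phi_F(p)=1$. For $q\ne p$, the number $\phi_F(q)$ is the order of $p$ modulo $q$, and $\iota(q)$ is the index of the subgroup that $p$ generates. A prime with $\phi_F(q)\le u$ divides $p\prod_{j\le u}(p^j-1)$, so
\begin{equation}\label{eq:small}
\#\{q:\phi_F(q)\le u\}\ll u^2\qquad(u\ge1).
\end{equation}

We quote two classical results. The first is the Brun--Titchmarsh inequality \cite[Theorem 2]{MV}:
\begin{equation}\label{eq:BT}
\#\{q\le t: k\mid q-1\}\le\frac{2t}{\phi(k)\log(t/k)}\qquad(t>k\ge1).
\end{equation}
Applying partial summation over $q>3k$, and bounding the terms with $q\le 3k$ trivially, we deduce that
\begin{equation}\label{eq:recip}
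\sum_{q\le y,\ k\mid q-1}\frac1q\ll\frac{\log\log y}{\phi(k)}\qquad(k\ge1,\ y\ge16).
\end{equation}
The second is the prime ideal theorem for $\Q(\zeta_k,p^{1/k})$, in the form given by Hooley \cite{Hooley}. Under GRH, uniformly for primes $k$ and $t\ge2$,
\begin{equation}\label{eq:GRH}
\#\{q\le t:q\ne p,\ k\mid\iota(q)\}=\frac{\operatorname{li}(t)}{k(k-1)}+O\big(\sqrt t\log(kt)\big).
\end{equation}

GRH enters only through the next lemma. It can be deduced from a theorem of Kurlberg and Pomerance \cite[Theorem 23]{KP}, but Hooley's division into ranges gives it directly. As usual, $\Lambda$ is von Mangoldt's function.

\begin{lem}[assuming GRH]\label{lem:index}
For $y\ge16$, we have $\displaystyle\sum_{q\le y}\frac{\log\iota(q)}q\ll(\log\log y)^2$.
\end{lem}

\begin{proof}
By partial summation, it is enough to show that for large $t$,
\[ \sum_{q\le t}\log\iota(q)\ll\frac{t\log\log t}{\log t}. \]
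By \eqref{eq:small}, the primes with $\phi_F(q)\le\sqrt t/\log t$ contribute $O(t/\log t)$. All others have $\iota(q)\le\sqrt t\log t$, and so they contribute at most
\[ \sum_{k\le\sqrt t\log t}\Lambda(k)\,\#\{q\le t:q\ne p,\ k\mid\iota(q)\}. \]
By \eqref{eq:GRH} and Chebyshev's estimate, the primes $k\le\sqrt t/(\log t)^2$ contribute $O(t/\log t)$ to this sum. For every other prime power $k$, \eqref{eq:BT} bounds the summand by $O\big(\frac{\Lambda(k)}{k}\cdot\frac{t}{\log t}\big)$. The sum of $\Lambda(k)/k$ over the proper prime powers converges, and its sum over $\sqrt t/(\log t)^2<k\le\sqrt t\log t$ is $O(\log\log t)$ by Mertens' estimate.
\end{proof}

\subsection{The choice of weight}
A large value of $\iota(n)$ must come from a large $\iota(q)$, from a repeated prime, or from common factors of the numbers $q-1$. (The last source is familiar from work on Carmichael's function, such as \cite{EPS}.) Accordingly, for $j\ge2$ and $q<q'$, put
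\begin{gather*}
w(1)=1,\qquad w(q)=\log\iota(q),\qquad w(q^j)=\log q,\\
w(qq')=\log\gcd(q-1,q'-1),
\end{gather*}
and let $w$ vanish elsewhere.

\begin{lem}\label{lem:weight}
This function $w$ satisfies \eqref{eq:w}.
\end{lem}

\begin{proof}
For any natural numbers $u_1,\dots,u_k$, comparing exponents at each prime shows that
\[ u_1\cdots u_k\le\lcm[u_1,\dots,u_k]\prod_{i<j}\gcd(u_i,u_j). \]
Apply this to the numbers $\phi_F(q)$ with $q\mid n$. Each of them divides both $q-1$ and $\phi_F(n)$, so
\[ \prod_{q\mid n}\phi_F(q)\le\phi_F(n)\,G,\qquad\text{where } G:=\prod_{qq'\mid n,\ q<q'}\gcd(q-1,q'-1). \]
Since $\phi(n)=\prod_{q^j\parallel n}q^{j-1}\iota(q)\phi_F(q)$, it follows that
\[ \iota(n)\le G\prod_{q^j\parallel n}q^{j-1}\iota(q)=e^{W(n)-1}. \qedhere \]
\end{proof}

\subsection{Completion of the proof}

\begin{proof}[Proof of Theorem \ref{thm:p}]
We may assume that $m\ge16$. By \eqref{eq:small}, the first sum in Proposition \ref{prop:main} is $\ll m^2/y=1/m$. The second sum equals
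\[ 1+\sum_{q\le y}\sum_{j\ge2}\frac{z^j\log q}{q^j}+z\sum_{q\le y}\frac{\log\iota(q)}q+z^2\sum_{q<q'\le y}\frac{\log\gcd(q-1,q'-1)}{qq'}. \]
The sum over prime powers is $O(1)$, because $z<2$. The next sum is $O((\log\log y)^2)$ by Lemma \ref{lem:index}. By \eqref{eq:recip}, the last sum is at most
\[ \sum_k\Lambda(k)\bigg(\sum_{q\le y,\ k\mid q-1}\frac1q\bigg)^2\ll(\log\log y)^2\sum_k\frac{\Lambda(k)}{\phi(k)^2}\ll(\log\log y)^2. \]
Since $y=m^3$, Proposition \ref{prop:main} gives the theorem.
\end{proof}

\section{Concluding remarks}

The argument explains why $\Q$ and $\F_p$ yield the same exponent. Apart from negligible sets, the degree $m$ can occur only if $2^{\Omega(n_y)}W(n_y)$ exceeds $Z=(\log m)^{1-o(1)}$. The field enters this condition only through $W$, which costs just a power of $\log\log m$ on average.

For $F=\Q$ and $m\le x^{1-1/\log\log x}$, it is observed during the proof in \cite{PT} that Ford's theorem gives the bound $x/(\log m)^{\delta}$ with no further factor. This refinement is not part of the theorem stated there, and our argument does not recover it. We make no claim that $\delta$ is the best possible exponent.

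\end{document}
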